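\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{define}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\diamond$\medskip}

\title{Wideband Reliability of Coherent Fading Channels\\ over the Whole Range of Error Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and Srikant found the infinite-bandwidth limit and the wideband slope of the largest rate with a prescribed error exponent. Their result covers AWGN and Rayleigh channels, inputs of vanishing amplitude, and rates above the critical rate. We obtain both quantities for every feasible exponent, for all codes obeying the power constraint, and for coherent multi-antenna block fading with any law having a finite fourth moment. The slope is attained by QPSK and a space-time version of it. When the transmitter cannot make the received energy deterministic, we prove more: for large bandwidth $W$, the reliability function equals the random-coding exponent exactly at every rate above $C\ln W/W$. For Rayleigh fading this gives a closed form below the critical rate.
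\end{abstract}

\section{Introduction}

A power-limited link with a large bandwidth is usually described by two numbers: the rate available at infinite bandwidth, and the first correction in the reciprocal of the bandwidth. Verd\'u \cite{ver} computed both for the capacity of a broad class of fading channels.

Wu and Srikant \cite{ws} asked for the same two numbers when the error exponent must be at least $z$. They found them for the AWGN channel and for coherent block Rayleigh fading, and showed that QPSK attains both. Besides being specific to these two laws, their theorems have two restrictions. The inputs must have finite alphabets whose peak amplitude vanishes polynomially with the bandwidth. More seriously, the rate must exceed the critical rate, because the converse is the sphere-packing bound.

Some of these restrictions can be lifted with known results. The sphere-packing bound holds for general memoryless channels with a cost constraint \cite{nak2}, so the input restriction is not needed for the converse above the critical rate. For the AWGN channel this goes back to Shannon \cite{sha}. On that channel Barg and McGregor \cite{bm} and Burnashev \cite{bur}, using the distance spectrum bound of \cite{abl}, also showed that random coding is optimal on an interval below the critical rate. At bandwidth $W$ the interval in \cite[Theorem~1]{bur} starts at a rate of order $\ln W/W$, so the AWGN case of our results can be deduced from it. That argument concerns distances on one Euclidean sphere. Under fading, the pairwise error probability depends on how the distance is spread over the blocks, and energy can be moved between blocks. Related work on fading treats random-coding exponents \cite{sw}, outage exponents \cite{zm}, and the wideband slope at a fixed error probability \cite{yang}. We know of no matching converse for coherent fading at finite bandwidth and positive rates below the critical rate.

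This paper supplies such a converse. We represent codewords by the square roots of their output densities, as in Dalai \cite{dal}, and bound the Bhattacharyya kernel from below by a positive definite kernel, in the tradition of \cite{kl}. Our kernel is an odd Taylor truncation, weighted by a function of the fading. It gives a tight converse at small rates. A variant of the straight-line argument of Shannon, Gallager and Berlekamp \cite{sgb} then carries the converse to all larger rates.

Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the results. They are proved in Sections~\ref{sec:slope} and~\ref{sec:exact}, with four lemmas deferred to the appendices. Section~\ref{sec:concl} lists what remains open.

\section{Channel model and problem formulation}\label{sec:model}

We use the doubly-block model of \cite{ws}, with the coherence time as the unit of time and with $m$ transmit antennas. Each unit of time contains $B$ blocks of $D$ symbols, so $D$ is the coherence bandwidth and $W=BD$ is the total bandwidth. We assume $D\ge m$, which is automatic for one antenna. In one block,
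\[
Y=HX+Z,\qquad X\in\mathbb C^{m\times D},
\]
where $Z$ has independent $\mathcal{CN}(0,1)$ entries. The fading matrices $H$ are i.i.d.\ over blocks and known only at the receiver. Their law $P_H$ is fixed and is arbitrary subject to
\[
0<\E\|H\|^4<\infty .
\]
For a fixed power $P$, let $\en=P/B$ be the energy per block and $p=P/W=\en/D$ the energy per symbol.

A code of rate $R$ on $n$ blocks has at least $e^{nR/B}$ codewords, each satisfying $\sum_j\|X_j\|^2\le n\en$ in the Frobenius norm. Nothing else is required of it. With $P_e(n,R)$ the least average error probability, put
\[
E(R)=\limsup_{n\to\infty}-\frac Bn\ln P_e(n,R),\qquad R_z=\sup\{R:E(R)\ge z\}.
\]
The problem is to expand $R_z$ for large $W$.

Throughout, $0\le\rho\le1$ and $s=\rho/(1+\rho)$. Let $f_X$ be the density of the output $(H,Y)$ with respect to the product of $P_H$ and Lebesgue measure. For a probability density $\omega$ define
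\begin{equation}\label{eq:g}
d_\rho(X,\omega)=-(1+\rho)\ln\int f_X^{1-s}\omega^s,\qquad
g(\rho)=\sup_q\inf_\omega\sum_Xq(X)\,d_\rho(X,\omega),
\end{equation}
where $q$ runs over finitely supported laws of mean energy at most $\en$. This is Augustin's form of the optimized Gallager function \cite{nak1}. The random-coding bound, recalled in Appendix~\ref{app:rel}, reads
\begin{equation}\label{eq:Er}
E(R)\ge E_r(R)=\max_{0\le\rho\le1}\,[E_o(\rho)-\rho R],\qquad E_o(\rho)=Bg(\rho).
\end{equation}
Let $R_{crit}$ be the largest rate at which $\rho=1$ attains this maximum.

The letters $Q,V$ denote positive semidefinite $m\times m$ matrices, and $|Q|=\tr Q$. Put $G=H^*H$, with operator norm $\|G\|$, and
\[
a_Q=\tr(GQ),\qquad b_Q=\tr(GQGQ),\qquad \Lambda(Q)=-\ln\E e^{-a_Q},\qquad
\beta_\rho(Q)=\frac{\E[b_Qe^{-sa_Q}]}{\E e^{-sa_Q}} .
\]
If $XX^*=Q$, then $|Q|$ is the transmitted energy and $a_Q$ is the received energy.

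\section{Main results}\label{sec:main}

\subsection{The wideband slope for every error exponent}

\begin{theorem}\label{thm:slope}
(a) Let $B$ be fixed and $D\to\infty$. For $0<z<z_{max}=B\max_{|Q|\le\en}\Lambda(Q/2)$ we have $R_z=R_z(0)+\dot R_z(0)/D+o(1/D)$, where
\begin{equation}\label{eq:slope}
R_z(0)=\max_{0<\rho\le1,\ |Q|\le\en}\frac{B\Lambda(sQ)-z}{\rho},\qquad
\dot R_z(0)=-\min\frac{B\,\beta_\rho(Q)}{2(1+\rho)^3}.
\end{equation}
The minimum is over the pairs $(\rho,Q)$ that attain $R_z(0)$.

(b) Let $D$ be fixed and $B\to\infty$. Let $\mu$ be the largest eigenvalue of $\E G$. For $0<z<z_{max}=\mu P/2$, put $\rho=\min\{1,\sqrt z/(\sqrt{\mu P}-\sqrt z)\}$. Then
\[
R_z=\frac{\mu P}{1+\rho}-\frac z\rho-\frac{P^2}{2(1+\rho)^3W}
\min_{|V|=1,\ \E a_V=\mu}\big[\E b_V+\rho(1+\rho)D\operatorname{Var}a_V\big]+o(1/W).
\]
In both regimes $R_z\to0$ if $z\ge z_{max}$.
\end{theorem}

\begin{define}
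Let $F$ consist of $m$ rows of the unitary $D\times D$ Fourier matrix. {\em Space-time QPSK} with matrix $Q$ is the input
\[
X=Q^{1/2}\operatorname{diag}(\epsilon_1,\dots,\epsilon_m)\,F\operatorname{diag}(\theta_1,\dots,\theta_D),
\]
with independent uniform $\epsilon_l\in\{\pm1\}$ and $\theta_j\in\{\pm1,\pm\mathrm i\}$. It satisfies $XX^*=Q$, and for $m=1$ it is ordinary QPSK.
\end{define}

\begin{theorem}\label{thm:qpsk}
For $0<z<z_{max}$, codes over space-time QPSK attain both terms of the expansions in Theorem~\ref{thm:slope}. For $m=1$ in regime (a), real inputs such as BPSK attain at most $R_z(0)+2\dot R_z(0)/D+o(1/D)$.
\end{theorem}

\subsection{The reliability function at finite bandwidth}

\begin{define}
The fading is {\em nondegenerate} if there is no $V$ for which $a_V$ is almost surely equal to a positive constant.
\end{define}

This holds whenever $H$ has a density, and for zero-mean Gaussian $H$ with any correlation. For $m=1$ it fails only when $\|H\|$ is constant, which is the AWGN case treated in \cite{bur}.

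\begin{theorem}\label{thm:rel}
There are constants $C,c,W_0>0$, depending only on $P_H$ and $P$, with the following properties, uniformly over the factorizations $W=BD$.

(a) For every fading law, $\sup_{R\ge C\ln W/W}\,[E(R)-E_r(R)]=o(1/W)$.

(b) If the fading is nondegenerate and $W\ge W_0$, then $R_{crit}\ge c$ and
\[
E(R)=E_r(R)\qquad\text{for all }R\ge C\,\frac{\ln W}{W}.
\]
\end{theorem}

\begin{corollary}\label{cor:ray}
For scalar Rayleigh fading $H\sim\mathcal{CN}(0,1)$, large $W$, and $C\ln W/W\le R\le R_{crit}$,
\[
E(R)=B\ln\Big(1+\frac P{2B}\Big)-B\ln{}_2F_1\Big(\frac12,1;D;\frac{P^2}{(2B+P)^2}\Big)-R .
\]
For $D=1$ this is $E(R)=\frac W2\ln(1+P/W)-R$.
\end{corollary}

\subsection{Implications and discussion}

For scalar Rayleigh fading, (\ref{eq:slope}) gives
\[
\dot R_z(0)=-\frac{P^2}{B(1+\rho)(1+\rho+\rho P/B)^2}.
\]
This is the formula of \cite{ws}, proved there for restricted inputs and $z<z_{max}-P/(4+2P/B)$. Theorem~\ref{thm:slope} shows that peaky inputs do not improve it, and that it holds with $\rho=1$ on the rest of the range. The variance term in part (b) vanishes as $z\to0$, so it is not seen by capacity.

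The threshold in Theorem~\ref{thm:rel}(a) is optimal up to the logarithm. Let $A(\epsilon)$ be the largest asymptotic rate, per real dimension, of spherical codes with inner products at most $\epsilon$. On the AWGN channel the union bound gives $E(R)\ge P(1-\epsilon)/2-R$ for $R<2WA(\epsilon)$. For small $R$, Lemma~\ref{lem:exp} below gives $E_r(R)=P/2-P^2/(16W)-R+o(1/W)$. With $\epsilon=P/(16W)$ the two differ by order $1/W$. Since $A(\epsilon)\ge\epsilon^2/2$ \cite{sha}, the threshold cannot be $o(1/W)$. A threshold $o(\ln W/W)$ would imply $A(\epsilon)=o(\epsilon^2\ln(1/\epsilon))$, improving the order of the best known upper bounds \cite{kl,sal}.

\section{Proof of Theorems~\ref{thm:slope}, \ref{thm:qpsk} and \ref{thm:rel}(a)}\label{sec:slope}

The argument has three steps.
\begin{enumerate}
\item We expand $g(\rho)$, using Gaussian output laws and QPSK inputs.
\item We reduce the converse to the construction of a suitable test vector.
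\item We show that the Gaussian output law of step 1 provides one.
\end{enumerate}
From now on $p$ is small, and $C,c$ are positive constants that depend only on $P_H$ and $P$ and may change between occurrences. Note that $\en\le P$ and $\en^2/D=\en p$. Terms $o(n)$ refer to $n\to\infty$ with all other parameters fixed, and are uniform over codewords.

\subsection{Expansion of the Gallager function}

Fix $\rho>0$ and $H$. For Hermitian $0\preceq\Sigma\preceq I/2$, let $\omega_\Sigma$ be the density of $Y$ with independent $\mathcal{CN}(0,(I+\rho\Sigma)(I-\Sigma)^{-1})$ columns. If $XX^*=Q$, a Gaussian integral gives
\begin{equation}\label{eq:gamma}
-(1+\rho)\ln\int f_X^{1-s}\omega_\Sigma^s\,dY=\gamma(Q,\Sigma):=s\tr[(I-\Sigma)HQH^*]+D\tr\chi(\Sigma),
\end{equation}
where $\chi(\sigma)=-\ln(1+\rho\sigma)-\rho\ln(1-\sigma)$. On $[0,1/2]$ the function $\chi$ is strictly convex, $\chi'(\sigma)\ge\rho(1+\rho)\sigma$, and $\chi(\sigma)=\rho(1+\rho)\sigma^2/2+O(\sigma^3)$.

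Let $\gamma(Q)=\min_\Sigma\gamma(Q,\Sigma)$. The minimizer $\Sigma_Q$ is unique, so by symmetry it is diagonal in an eigenbasis of $HQH^*$. Minimize one eigenvalue at a time, and write $a=a_Q$ and $\kappa=\rho/(2(1+\rho)^3)$. This yields
\begin{equation}\label{eq:sigma}
\Sigma_Q\preceq\frac{HQH^*}{(1+\rho)^2D},\qquad \frac{sa}2\le\gamma(Q)\le sa,\qquad
\gamma(Q)=sa-\frac{\kappa b_Q}D+O\Big(\frac{a^2}D\min\Big\{1,\frac aD\Big\}\Big).
\end{equation}
Since $b_Q\le a^2$ and $0\le e^x-1-x\le e^x\min\{x,x^2\}$ for $x\ge0$, it follows that
\begin{equation}\label{eq:point}
e^{-\gamma(Q)}=e^{-sa}\Big(1+\frac{\kappa b_Q}D\Big)+O\Big(\frac{a^2}D\min\Big\{1,\frac a{\sqrt D}\Big\}\Big).
\end{equation}

\begin{lemma}\label{lem:qpsk}
For space-time QPSK with matrix $Q$ and every $H$, the integral $\int(\E_Xf_X^{1-s})^{1+\rho}dY$ also has the form of the right side of (\ref{eq:point}), uniformly in $\rho$.
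\end{lemma}
\pf See Appendix~\ref{app:qpsk}. \done

Define
\[
\bar g(\rho)=\max_{|Q|\le\en}\big[-\ln\E e^{-\gamma(Q)}\big],\qquad
\tilde g(\rho)=\max_{|Q|\le\en}\big[\Lambda(sQ)-\kappa\beta_\rho(Q)/D\big].
\]

\begin{lemma}\label{lem:exp}
We have $g(\rho)\le\bar g(\rho)$. Both equal $\tilde g(\rho)+o(\en p)$ as $p\to0$, uniformly in $\rho$, and so does the Gallager function of the best space-time QPSK input.
\end{lemma}
\pf For $|Q|\le\en$ the error in (\ref{eq:point}) is at most $C\en p\|G\|^2\min\{1,\|G\|\sqrt{Pp}\}$. Its mean is $o(\en p)$ by dominated convergence, and $\E e^{-sa}\ge c$. This proves the claims for $\bar g$ and for QPSK. The QPSK value is at most $g(\rho)$, by (\ref{eq:holder}) in Appendix~\ref{app:rel} with $\varphi=0$. It remains to prove $g\le\bar g$.

Let $Q^\circ$ attain $\bar g(\rho)$. Put $\Sigma^\circ=\Sigma_{Q^\circ}$, $h=e^{\bar g(\rho)-\gamma(Q^\circ)}$, and let $\nu$ be the probability law $hP_H$. Because the minimizer is unique, the derivative of $\gamma(\cdot)$ at $Q^\circ$ in the direction $Q-Q^\circ$ is $\gamma(Q,\Sigma^\circ)-\gamma(Q^\circ)$. The difference quotients are bounded by $\en\|G\|$. Optimality of $Q^\circ$ therefore gives
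\begin{equation}\label{eq:saddle}
\E_\nu[\ln h+\gamma(Q,\Sigma^\circ)]\le\bar g(\rho)\qquad\text{for }|Q|\le\en .
\end{equation}
The left side is affine in $Q$. For every $X$ with $XX^*=Q$ it is at least $d_\rho(X,h\omega_{\Sigma^\circ})$, by (\ref{eq:gamma}) and Jensen's inequality. Averaging over $q$ in (\ref{eq:g}) gives $g\le\bar g$. \done

\subsection{Reduction to a test vector}

For a codeword $\mathbf X=(X_1,\dots,X_n)$ write $Q_j=X_jX_j^*$. Call it {\em $T$-admissible} if $|Q_j|\le T$ for all $j$ and $\sum_j|Q_j|\le n\en+n^{2/3}$.

\begin{define}
A pair $(r_0,\ell)$ with $r_0>0$ is a {\em low-rate bound} if the following holds for every $T$. Any $\lceil e^{nr_0}\rceil$ $T$-admissible codewords, not necessarily distinct, have maximal error probability at least $e^{-n(\ell-r_0)-o(n)}$ under any decoder.
\end{define}

\begin{lemma}\label{lem:transfer}
Let $(r_0,\ell)$ be a low-rate bound with $\ell\ge g(1)$. Then for all $R>Br_0$,
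\[
E(R)\le B(\ell-r_0)\qquad\text{and}\qquad E(R)\le E_r(R)+B(\ell-g(1)).
\]
\end{lemma}
\pf See Appendix~\ref{app:transfer}. \done

To prove low-rate bounds, we first show that the union bound is nearly tight when it is very small.

\begin{lemma}\label{lem:union}
Let $0<\delta\le1/12$, and let $L$ be large in terms of $\delta$. Suppose that one of the points $x_1,\dots,x_L$ is observed in $\mathcal{CN}(0,I)$ noise. Put $K_{ii'}=e^{-\|x_i-x_{i'}\|^2/4}$ and $S=\sum_{i\ne i'}K_{ii'}$. The sum of the $L$ error probabilities of any decoder is at least $c_\delta L^{-2\delta}\min\{S,L^{-22}\}^{1+\delta}$, where $c_\delta>0$ depends only on $\delta$.
\end{lemma}
\pf Let $f_i$ be the output densities. The standard lower bound on the Gaussian tail gives $\int\min(f_i,f_{i'})\ge c_\delta K_{ii'}^{1+\delta}$. If $S\ge L^{-20}$, some pair has $K_{ii'}\ge L^{-22}$, and that pair suffices.

Suppose $S<L^{-20}$. The sum of the error probabilities is at least
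\[
\int\Big(\sum_if_i-\max_if_i\Big)\ge\sum_{i<i'}\int\min(f_i,f_{i'})-\sum_{i<i'<i''}\int\min(f_i,f_{i'},f_{i''}),
\]
because the $(j+1)$-st largest density is counted $j-\binom j2\le\min\{j,1\}$ times on the right. By convexity the first sum is at least $\frac12c_\delta L^{-2\delta}S^{1+\delta}$. Each term of the second is at most
\[
\int(f_if_{i'}f_{i''})^{1/3}=(K_{ii'}K_{ii''}K_{i'i''})^{4/9}\le S^{4/3}.
\]
The second sum is thus at most $L^3S^{4/3}\le L^{-2}S^{1+\delta}$, which is negligible. \done

For $x\in\mathbb C^N$ let $\psi_x(y)=\pi^{-N/2}e^{-\|y-x\|^2/2}$, a unit vector in the real space $L^2(\mathbb C^N)$. Let $\Pi_k$ be the projection onto $\psi_0$ times the Hermite polynomials of total degree $k$ for the weight $\psi_0^2$, and let $\Pi_{\le k}=\Pi_0+\dots+\Pi_k$. Degrees add under tensor products. By the Hermite generating function, $e^{\|x\|^2/4}\Pi_k\psi_x$ is homogeneous of degree $k$ in $x$, and
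\begin{equation}\label{eq:fock}
\ip{\Pi_k\psi_x}{\psi_{x'}}=e^{-(\|x\|^2+\|x'\|^2)/4}\,\frac{t^k}{k!},\qquad t=\tfrac12\re\ip x{x'} .
\end{equation}
For odd $k$ we have $\sum_{j\le k}t^j/j!\le e^t$ for all real $t$. For $t\ge0$ the same sum is at most $p^{-k}e^{pt}$. Hence, for odd $k$,
\begin{equation}\label{eq:trunc}
\ip{\Pi_{\le k}\psi_x}{\Pi_{\le k}\psi_{x'}}\le e^{-\|x-x'\|^2/4},\qquad
\|\Pi_{\le k}\psi_x\|^2\le p^{-k}e^{-(1-p)\|x\|^2/2}.
\end{equation}
So the truncated kernel lies below the Bhattacharyya kernel and has a much smaller diagonal.

For a block or a codeword $X$, let $\psi_X=\sqrt{f_X}$. This is a function of the fading and of $Y$, whose section at $H$ is $\psi_{HX}$. Inner products of such functions include the expectation over the fading, the projections act on each section, and $u(H)$ denotes the section of $u$.

\begin{lemma}\label{lem:test}
Let $\alpha=\frac14e^{-(n\ell+n^{3/4})/2}$. Suppose that for each $n$ we are given at most two pairs $(u,k)$, where $k$ is odd and $u$ is a unit vector for one block with
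\begin{equation}\label{eq:T1}
\E\|u(H)\|^4\le e^{\ell-c\en}.
\end{equation}
Suppose that for every $T$ and large $n$, each $T$-admissible codeword $\mathbf X$ has one of these pairs and a weight $\phi(H_1,\dots,H_n)\in[0,1]$ for which $\Psi=\phi\,\Pi_{\le k}\psi_{\mathbf X}$ satisfies
\begin{equation}\label{eq:T2}
\ip\Psi{u^{\otimes n}}\ge\alpha,\qquad \|\Psi\|^2\le e^{-n\ell+Cn\en p\ln(1/p)+o(n)}.
\end{equation}
Then $(r_0,\ell)$ is a low-rate bound whenever $C\en p\ln(1/p)<r_0<c\en/30$.
\end{lemma}
\pf At least half of the codewords use the same pair. Let $L$ be their number, and let $w$ be the norm of the section of $u^{\otimes n}$ at $\mathbf H=(H_1,\dots,H_n)$. For large $n$ we have $\|\Psi_i\|^2\le L\alpha^2/8$ and $\E w^4\le\alpha^{-2}L^{-30}$.

Put $\Phi=\|\sum_i\Psi_i(\mathbf H)\|$. Then $\E[\Phi w]\ge L\alpha$ and $\E\Phi^2\le L^3\alpha^2$. By H\"older's inequality,
\[
\E[\Phi w\one\{\Phi>L^{-11}\}]\le L^{11/2}\,\E[\Phi^{3/2}w]\le L^{11/2}(\E\Phi^2)^{3/4}(\E w^4)^{1/4}\le L^{1/4}\alpha\le L\alpha/2 .
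\]
Since $\E w^2=1$, the Cauchy--Schwarz inequality gives $\E[\Phi^2\one\{\Phi\le L^{-11}\}]\ge L^2\alpha^2/4$.

Let $S(\mathbf H)$ be the sum in Lemma~\ref{lem:union} for the faded codewords. By (\ref{eq:trunc}), $S\ge\Phi^2-\sum_i\|\Psi_i(\mathbf H)\|^2$. Consequently
\[
\E\min\{S,L^{-22}\}\ge\E[\Phi^2\one\{\Phi\le L^{-11}\}]-\sum_i\|\Psi_i\|^2\ge L^2\alpha^2/8 .
\]
Apply Lemma~\ref{lem:union} for each $\mathbf H$, and then Jensen's inequality. The maximal error probability is at least $c_\delta'L\alpha^{2+2\delta}$, and $\delta$ is arbitrarily small. \done

\subsection{The Gaussian test vector}\label{sec:gauss}

Take $\rho=1$ and $\ell=\bar g(1)$. Let $Q^\circ,\Sigma^\circ,h,\nu$ be as in (\ref{eq:saddle}), and put $u=(h\omega_{\Sigma^\circ})^{1/2}$. We verify the hypotheses of Lemma~\ref{lem:test}.

Write $\gamma^\circ=\gamma(Q^\circ)$. By (\ref{eq:sigma}), concavity of $\Lambda$ and Jensen's inequality,
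\[
c\en\le\Lambda\big(\en I/(4m)\big)\le\ell\le\E a_{Q^\circ}/2\le C\en .
\]
The matrices $\E[Ge^{-P\|G\|}]$ and $\E G$ have the same kernel, so the first dominates a positive multiple of the second. Hence
\begin{equation}\label{eq:fourth}
1-e^{-\ell}\,\E h^2=\E_\nu[1-e^{-\gamma^\circ}]\ge\E[\gamma^\circ e^{-2\gamma^\circ}]\ge\tfrac14\E[a_{Q^\circ}e^{-P\|G\|}]\ge c\,\E a_{Q^\circ}\ge c\en .
\end{equation}
This is (\ref{eq:T1}).

For an admissible codeword, let $\gamma_j=\gamma(Q_j,\Sigma^\circ)$ and $a_j=a_{Q_j}$, both evaluated at $H_j$. Define
\[
\Gamma=\sum_j[\ln h(H_j)+\gamma_j],\qquad \zeta=p\sum_j(1+\|G_j\|^2)(|Q_j|+\en).
\]
Under $\nu^n$, the variable $\Gamma$ has variance $O(n)$, and its mean is at most $n\ell+O(n^{2/3})$ by (\ref{eq:saddle}). The mean of $\zeta$ is at most $Cn\en p$. So there is an odd $k\le Cn\en p$, the same for all codewords, for which
\[
\mathcal T=\{\Gamma\le n\ell+n^{3/4},\ \zeta\le k/2\}
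\]
has $\nu^n$-probability at least $1/2$. Let $\phi=\one_{\mathcal T}\,e^{(\Gamma-n\ell-n^{3/4})/2}\le1$.

By (\ref{eq:gamma}), $e^{\|x\|^2/4}\ip{\psi_x}{\omega_\Sigma^{1/2}}$ is a constant times $\exp(\frac14\tr\Sigma xx^*)$. Thus, given $\mathbf H$, the inner product of the sections of $\psi_{\mathbf X}$ and $u^{\otimes n}$ is distributed over the degrees like twice a Poisson variable. By (\ref{eq:sigma}), $\tr\Sigma^\circ\le p\|G\|/4$, so the mean degree is at most $\zeta$. On $\mathcal T$, Markov's inequality shows that the degrees up to $k$ carry at least half of the inner product. Therefore
\[
\ip\Psi{u^{\otimes n}}\ge\tfrac12\E_{\nu^n}[\phi e^{-\Gamma/2}]\ge\alpha .
\]
Finally, $\chi(\sigma)\le2\sigma^2$ gives $\sum_j[\gamma_j-(1-p)a_j/2]\le\zeta$. By (\ref{eq:trunc}),
\[
\|\Psi\|^2\le p^{-k}e^{-n\ell}\,\E_{\nu^n}\big[\one_{\mathcal T}\,e^{\sum_j[\gamma_j-(1-p)a_j/2]}\big]\le(e/p)^ke^{-n\ell}.
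\]
This proves (\ref{eq:T2}).

\subsection{The slope, QPSK and BPSK}

Lemmas~\ref{lem:transfer} and~\ref{lem:test} now give $E(R)\le E_r(R)+B(\bar g(1)-g(1))$ for $R\ge CPp\ln(1/p)$. By Lemma~\ref{lem:exp} the excess is $o(B\en p)=o(1/W)$. This proves Theorem~\ref{thm:rel}(a). It also shows that, uniformly in this range,
\begin{equation}\label{eq:Etilde}
E(R)=\max_{0\le\rho\le1}[B\tilde g(\rho)-\rho R]+o(1/W).
\end{equation}
For fixed $R>0$ the limit of (\ref{eq:Etilde}) is below $z_{max}$, so $R_z\to0$ when $z\ge z_{max}$.

Let $0<z<z_{max}$. The maximum in (\ref{eq:Etilde}) is at least $z$ exactly when $R\le\tilde R(z)=\sup_{\rho>0}(B\tilde g(\rho)-z)/\rho$. Taking $\rho=1$ shows that $\tilde R(z)$ stays bounded away from $0$. Since $B\tilde g(\rho)\le\mu P\rho$, only $\rho\ge z/(\mu P)$ matters. So $\tilde R$ is Lipschitz near $z$, uniformly in $W$, and
\[
R_z=\max_{z/(\mu P)\le\rho\le1,\ |Q|\le\en}\Big[\frac{B\Lambda(sQ)-z}\rho-\frac{B\beta_\rho(Q)}{2(1+\rho)^3D}\Big]+o(1/W).
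\]
For continuous $F_0,F_1$ on a compact set and $\epsilon\downarrow0$, we have $\max(F_0-\epsilon F_1)=\max F_0-\epsilon\min F_1+o(\epsilon)$, with the minimum taken over the maximizers of $F_0$. This gives Theorem~\ref{thm:slope}(a). It also gives (b), after substituting $Q=\en V$ and the uniform expansions
\[
\Lambda(s\en V)=s\en\,\E a_V-\tfrac12s^2\en^2\operatorname{Var}a_V+o(\en^2),\qquad \beta_\rho(\en V)=\en^2\,\E b_V+o(\en^2).
\]

Space-time QPSK has constant energy. By Lemma~\ref{lem:exp} and Gallager's bound \cite{gal}, random codes over it attain (\ref{eq:Etilde}), and hence the same expansions. For $m=1$, a block of $D$ real symbols is equivalent to $D$ real Gaussian channels with the common gain $\sqrt G$. These fit into $\lceil D/2\rceil$ complex symbols. Theorem~\ref{thm:slope}(a) with $\lceil D/2\rceil$ in place of $D$ completes the proof of Theorem~\ref{thm:qpsk}. \done

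\section{Proof of Theorem~\ref{thm:rel}(b) and Corollary~\ref{cor:ray}}\label{sec:exact}

Assume nondegenerate fading. We apply Lemma~\ref{lem:test} with $\ell=g(1)$, using two test vectors. A vector $u$ handles codewords whose blocks are nearly optimal at infinite bandwidth. A vector $v$ of degree zero handles the others.

\subsection{The infinite-bandwidth test vector}

Let $Q_0$ maximize $\Lambda(Q/2)$ over $|Q|\le\en$, with value $\ell_0$. By Lemma~\ref{lem:exp} and (\ref{eq:sigma}), $\ell\le\ell_0\le C\en$. In this section put
\[
v=e^{\ell_0/2-a_{Q_0}/4},\qquad \nu=v^2P_H,\qquad \lambda_0=\tfrac12\|\E_\nu G\|\in[c,C].
\]
We identify $v$ with the unit vector $v\psi_0$. The computation (\ref{eq:fourth}), with $\gamma^\circ=a_{Q_0}/2$, gives
\begin{equation}\label{eq:v4}
\E v^4\le e^{\ell_0-c\en}.
\end{equation}
Optimality of $Q_0$ gives $|Q_0|=\en$ and $\E_\nu a_{Q_0}=2\lambda_0\en$. Define
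\[
\xi_Q=\lambda_0(|Q|-\en)-\tfrac12(a_Q-a_{Q_0}),\qquad \Delta_\theta(Q)=\ln\E_\nu e^{\theta\xi_Q}\quad(0<\theta\le1).
\]
Then $\E_\nu\xi_Q\ge0$, so $\Delta_\theta\ge0$. Also
\begin{equation}\label{eq:Delta}
\Delta_1(Q)=\ell_0+\lambda_0(|Q|-\en)-\Lambda(Q/2).
\end{equation}
Nondegeneracy is used only through the next lemma.

\begin{lemma}\label{lem:nondeg}
There is a constant $c_0>0$ such that for all $Q$,
\[
\nu\big(a_Q\le(2\lambda_0-4c_0)|Q|\big)\ge c_0,\qquad \Delta_1(Q)\le C\Delta_{1/2}(Q).
\]
\end{lemma}
\pf See Appendix~\ref{app:nondeg}. \done

\subsection{The finite-bandwidth test vector}

Let $\bar\psi_Q$ be the average of $\psi_{XU}$ over Haar unitary $D\times D$ matrices $U$, where $XX^*=Q$. Let $N=\sum_kk\Pi_k$. Given $H$, the variable $t=\frac12\re\tr(X^*GXU)$ is symmetric, is bounded by $a_Q/2$, and has variance $b_Q/(8D)$. By (\ref{eq:fock}) and $t\sinh t\le t^2\cosh t$,
\begin{equation}\label{eq:N}
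\|\bar\psi_Q-\Pi_0\bar\psi_Q\|^2\le\|N\bar\psi_Q\|^2=\E\big[e^{-a_Q/2}(t+t^2)e^t\big]\le2\,\E t^2\le C|Q|^2/D .
\end{equation}

Let $\tau=\tau_1$ be the affine function of Lemma~\ref{lem:center} in Appendix~\ref{app:rel}, and let $\lambda$ be its slope. Thus $\tau(\en)=\ell$, $\tau(0)\ge0$, and every mixture of the vectors $e^{\tau(|Q|)/2}\bar\psi_Q$ has norm at least $1$. Since $\|\Pi_0\bar\psi_Q\|^2=e^{-\Lambda(Q/2)}$, the bound (\ref{eq:N}) gives $\tau(|Q|)\ge\Lambda(Q/2)-C\en p$ for $|Q|\le2\en$. Take $Q=Q_0$, and then $Q=(1+\sqrt p)Q_0$, for which Taylor's formula gives $\Lambda(Q/2)\ge\ell_0+\sqrt p\,\lambda_0\en-C\en^2p$. Together with $\lambda\en\le\ell$, this yields
\begin{equation}\label{eq:lambda}
0\le\ell_0-\ell\le C\en p,\qquad \lambda_0-C\sqrt p\le\lambda\le C .
\end{equation}
In particular $v$ satisfies (\ref{eq:T1}), by (\ref{eq:v4}).

\begin{lemma}\label{lem:u}
There is a constant $T_0$ such that, for small $p$, some unit vector $u$ satisfies (\ref{eq:T1}) and has the following properties. The numbers $\pi_Q(k)=\ip{\Pi_k\psi_X}u$ depend on $X$ only through $Q=XX^*$ and are nonnegative. Moreover:

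(i) if $|Q|\le T_0$, then $\sum_k\pi_Q(k)\ge e^{-\tau(|Q|)/2}$ and $\sum_kk\pi_Q(k)\le Cp|Q|\sum_k\pi_Q(k)$;

(ii) if $|Q|>T_0$, then $\pi_Q(0)\ge e^{-\tau(|Q|)/2}$.
\end{lemma}
\pf For $T_0\ge P$, let $u$ be the normalized point of least norm in the closed convex hull of $\{e^{\tau(|Q|)/2}\bar\psi_Q:|Q|\le T_0\}$. That norm is at least $1$, so
\begin{equation}\label{eq:kkt}
\ip{\bar\psi_Q}u\ge e^{-\tau(|Q|)/2}\quad(|Q|\le T_0),\qquad \|u(H)\|\le e^{\tau(T_0)/2}\quad\text{a.s.}
\end{equation}
The function $u$ is nonnegative and invariant under $Y\mapsto YU$, so $\pi_Q(k)=\ip{\Pi_k\bar\psi_Q}u$. These numbers are nonnegative by (\ref{eq:fock}), since the odd powers of $t$ average to zero.

Let $w=e^{\ell_0/2}\bar\psi_{Q_0}$. Then $\Pi_0w=v$, and $\ip wu\ge1$ by (\ref{eq:kkt}). Hence $\|u-w\|^2\le\|w\|^2-1=\|w-v\|^2$. By (\ref{eq:N}),
\begin{equation}\label{eq:close}
\|u-v\|\le C\sqrt{\en p},
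\end{equation}
with a constant that does not depend on $T_0$.

We have $\pi_Q(0)=\E[e^{-a_Q/4}\ip{u(H)}{\psi_0}]$. Restrict this expectation to the event in Lemma~\ref{lem:nondeg}, and use $v\le e^{\ell_0/2}$ and (\ref{eq:close}). For small $p$,
\[
\pi_Q(0)\ge e^{-(\lambda_0/2-c_0)|Q|}\big(c_0e^{-\ell_0/2}-\|u-v\|\big)\ge c\,e^{-(\lambda_0/2-c_0)|Q|}.
\]
By (\ref{eq:lambda}), $\tau(|Q|)\ge(\lambda_0-c_0)|Q|$. So (ii) holds for a large constant $T_0$, which we now fix.

The first claim in (i) is (\ref{eq:kkt}), and it implies $\sum_k\pi_Q(k)\ge c$. As $Nv=0$, (\ref{eq:N}) and (\ref{eq:close}) give
\[
\sum_kk\pi_Q(k)=\ip{N\bar\psi_Q}{u-v}\le C\frac{|Q|}{\sqrt D}\sqrt{\en p}=Cp|Q| .
\]

Finally let $y=\|u(H)\|$. Both $y$ and $v$ are bounded by a constant, so $\|y^2-v^2\|_2\le C\sqrt{\en p}$ in $L^2(P_H)$. Also $\|v^2-1\|_2^2=\E v^4-1\le C\en$. Hence $\E y^4=1+\|y^2-1\|_2^2\le\E v^4+C\en\sqrt p$, which gives (\ref{eq:T1}) for small $p$. \done

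\subsection{The two kinds of codewords}

For an admissible codeword put
\[
\Theta=\lambda_0\Big(n\en-\sum_j|Q_j|\Big)\ge-o(n),\qquad A=n(\ell_0-\ell)\in[0,Cn\en p].
\]

{\em Case 1: $\Theta/2+\sum_j\Delta_{1/2}(Q_j)<A$.} We use $u$ and $\phi=1$. Then
\[
\ip\Psi{u^{\otimes n}}=\sum_{k_1+\dots+k_n\le k}\ \prod_j\pi_{Q_j}(k_j).
\]
Discard the terms in which $k_j>0$ for some block with $|Q_j|>T_0$. Without the restriction on $\sum_jk_j$, Lemma~\ref{lem:u} shows that the remaining terms have total mass at least $e^{-\sum_j\tau(|Q_j|)/2}\ge2\alpha$ and mean total degree at most $Cn\en p$. By Markov's inequality, one odd $k\le Cn\en p$ gives $\ip\Psi{u^{\otimes n}}\ge\alpha$ for all such codewords.

In this case $\Theta\le2A$ and $\sum_j\Delta_{1/2}(Q_j)\le A+o(n)$. By (\ref{eq:Delta}) and Lemma~\ref{lem:nondeg},
\[
\sum_j\Lambda(Q_j/2)=n\ell_0-\Theta-\sum_j\Delta_1(Q_j)\ge n\ell-Cn\en p-o(n).
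\]
By (\ref{eq:trunc}) and concavity of $\Lambda$, $\|\Psi\|^2\le p^{-k}\exp(-(1-p)\sum_j\Lambda(Q_j/2))$. So (\ref{eq:T2}) holds.

\medskip
{\em Case 2: otherwise.} We use $v$ and $k=1$. Let $J\ge0$ be the least index with $\Theta/2+\sum_{j\le J}\Delta_{1/2}(Q_j)\ge A$. Since $|Q_j|\le T$, we have $\sum_{j\le J}\Delta_{1/2}(Q_j)\le A+o(n)$. Write $\xi_j=\xi_{Q_j}(H_j)$ and $a_j=a_{Q_j}(H_j)$, and take all expectations under $\nu^n$. Put
\[
\Xi=\exp\Big(\tfrac12\sum_{j\le J}\xi_j\Big),\qquad
\mathcal T=\Big\{\Xi\le2\,\E\Xi^2,\ \sum_{j>J}\xi_j\ge-n^{3/4}\Big\}.
\]
Then $\E\Xi\ge1$, and $\E\Xi^2\le e^{Cn\en p+o(n)}$ by Lemma~\ref{lem:nondeg}. The event $\Xi>2\,\E\Xi^2$ contributes at most $1/2$ to $\E\Xi$. The second condition in $\mathcal T$ is independent of $\Xi$, and by Chebyshev's inequality it has probability at least $1/2$. So $\E[\Xi\one_{\mathcal T}]\ge\E\Xi/4$.

Define
\[
\phi=\frac{\one_{\mathcal T}}{\E\Xi}\exp\Big(\tfrac12\Big[A-\Theta-n^{3/4}-\sum_{j>J}\xi_j\Big]\Big).
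\]
The choice of $J$ gives $\phi\le1$. From the definitions,
\[
\phi\,e^{-\sum_ja_j/4}=4\alpha\,\frac{\Xi\one_{\mathcal T}}{\E\Xi}\prod_jv(H_j).
\]
Hence $\ip\Psi{v^{\otimes n}}\ge\alpha$. By (\ref{eq:fock}), $\|\Psi\|^2\le(8\alpha\,\E\Xi^2)^2\,\E[1+\sum_ja_j/2]$. So (\ref{eq:T2}) holds again.

\medskip
By Lemma~\ref{lem:test}, $(r_0,g(1))$ is a low-rate bound for $C\en p\ln(1/p)<r_0<c\en$. The second inequality of Lemma~\ref{lem:transfer} and (\ref{eq:Er}) give $E(R)=E_r(R)$ for $R\ge C\ln W/W$. The first inequality, with $Br_0\uparrow R$, gives $E_r(R)\le E_o(1)-R$ for a small constant $R>0$. So $R_{crit}\ge c$. \done

\subsection{Rayleigh fading}

Here $Q=x$ is a scalar. Let $\theta$ be the real part of one coordinate of a uniform unit vector in $\mathbb C^D$, so that $\E\theta^{2k}=(1/2)_k/(D)_k$. With $w=4+x+\en$ and $y=4x\en/w^2\le P/(4+P)$,
\[
K(x):=\ip{\bar\psi_x}{\bar\psi_\en}=\E\frac4{w-2\theta\sqrt{x\en}}=\frac4w\sum_{k\ge0}\frac{(1/2)_k}{(D)_k}y^k=\frac4w\,{}_2F_1\Big(\frac12,1;D;y\Big).
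\]
The coefficients with $k\ge1$ are at most $1/(2D)$, and $y'(x)^2+|y''(x)|\le C\en/w^2$. Therefore $(\ln K)''\ge(1-Cp)/w^2>0$. Being log-convex with limit $0$, the function $K$ is decreasing.

For $\omega=\bar\psi_\en^2/K(\en)$ we get $d_1(X,\omega)=\ln K(\en)-2\ln K(\|X\|^2)$, which is concave and increasing in the energy. So $g(1)\le-\ln K(\en)$. The reverse inequality is $\|e^{\tau(\en)/2}\bar\psi_\en\|\ge1$. Corollary~\ref{cor:ray} now follows from Theorem~\ref{thm:rel}(b). \done

\section{Conclusions}\label{sec:concl}

We have determined the wideband limit and slope of the exponent-constrained rate for all feasible exponents, with no input restriction beyond power. Under nondegenerate fading, random coding is exactly optimal at any fixed positive rate once the bandwidth is large enough.

Three cases are not settled here. For degenerate multi-antenna laws we prove $E=E_r$ only up to $o(1/W)$, although this suffices for the slope. We do not treat blocks with fewer symbols than transmit antennas. Finally, rates below order $\ln W/W$ remain open, and on the AWGN channel they are tied to the open problem of nearly orthogonal spherical codes.

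\appendix

\section{The reliability function}\label{app:rel}

We use the constant-composition random-coding bound \cite{pol}, \cite[Section~2.4]{nak2}. It states that for finitely supported $q$ and $0<\rho\le1$, codes with $r$ nats per block and composition tending to $q$ attain the exponent $\inf_\omega\sum_Xq(X)d_\rho(X,\omega)-\rho r$ per block. This gives (\ref{eq:Er}). The next lemma is a form of the existence of the Augustin center \cite{nak1}.

\begin{lemma}\label{lem:center}
For $0<\rho\le1$ there is a nonnegative, nondecreasing affine function $\tau_\rho$ on $[0,\infty)$ with $\tau_\rho(\en)=g(\rho)$ and the following properties. Every element of the closed convex hull in $L^{1+\rho}$ of the functions $(e^{\tau_\rho(\|X\|^2)}f_X)^{1-s}$ has norm at least $1$. There is a density $\omega_\rho$ with $d_\rho(X,\omega_\rho)\le\tau_\rho(\|X\|^2)$ for all $X$.
\end{lemma}
\pf As a function of the energy constraint, (\ref{eq:g}) is finite, nonnegative, nondecreasing and concave. Let $\tau_\rho$ be a supporting line at $\en$. For any $q$, $\omega$ and function $\varphi$, the inequalities of H\"older and Jensen give
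\begin{equation}\label{eq:holder}
(1+\rho)\ln\Big\|\sum_Xq(X)\big(e^{\varphi(X)}f_X\big)^{1-s}\Big\|_{1+\rho}\ge\sum_Xq(X)\,[\varphi(X)-d_\rho(X,\omega)].
\end{equation}
For $\varphi(X)=\tau_\rho(\|X\|^2)$, the supremum of the right side over $\omega$ is nonnegative. This is the first claim.

Let $w\ge0$ be the element of least norm in the hull. Every element $w'$ of the hull satisfies $\int w^\rho(w'-w)\ge0$. So $\omega_\rho=(w/\|w\|_{1+\rho})^{1+\rho}$ satisfies $\int w'\omega_\rho^s\ge\|w\|_{1+\rho}\ge1$. This is the second claim. \done

\section{Proof of Lemma~\ref{lem:transfer}}\label{app:transfer}

Let $r=R/B$. Choose $\delta>0$ with $1/\delta$ an integer and $r'=r-5\delta>r_0$. Take a code with at least $e^{nr}$ words and a deterministic decoder of average error probability $P_e$. Keep the better half, whose error probabilities are at most $2P_e$.

{\em Step 1: removing large blocks.} In each codeword, replace the blocks of energy at most $T$ by zero. In the other blocks, round the real and imaginary parts of all entries toward zero to integers. For large $T$ and any $\theta>0$, the number of possible results is at most
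\[
e^{\theta n\en}\Big(1+\sum_{\|\hat X\|^2\ge T/2}e^{-\theta\|\hat X\|^2}\Big)^n,
\]
where $\hat X$ runs over Gaussian-integer matrices. Choosing $\theta$ small and then $T$ large makes this at most $e^{n\delta/2}$. Keep the codewords with the most frequent result. They have a common set $\mathcal S$ of large blocks, with $|\mathcal S|\le n\en/T$.

Let $\hat f$ be the output density on $\mathcal S$ for the common rounded input, and $f_i$ that for codeword $i$. Under $\hat f$ we have $\ln(f_i/\hat f)=2\re\ip Zx-\|x\|^2$, where $x$ is the faded rounding error and $\E\|x\|^2\le2mD|\mathcal S|\,\E\|G\|$. So for large $T$, the inequality $f_i\ge e^{-n\delta/2}\hat f$ holds on a set of $\hat f$-probability at least $1/4$. By Markov's inequality, with $\hat f$-probability at least $1/8$ the conditional error probability of $i$, given the output on $\mathcal S$, is at most $16e^{n\delta/2}P_e$.

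Some value of the output on $\mathcal S$ has this property for an eighth of the codewords. Always give that value to the decoder, and transmit zero on $\mathcal S$. For large $n$ we obtain a code with at least $e^{n(r-\delta)}$ words, block energies at most $T$, total energies at most $n\en$, and maximal error probability at most $e^{n\delta}P_e$. Applying the low-rate bound to $\lceil e^{nr_0}\rceil$ of its words and letting $\delta\to0$ proves $E(R)\le B(\ell-r_0)$.

{\em Step 2: tilted channels.} For $\rho\in\{\delta,2\delta,\dots,1\}$, let $\tilde f_X$ be the density proportional to $f_X^{1-s}\omega_\rho^s$. By Lemma~\ref{lem:center},
\begin{equation}\label{eq:tilt}
\ln(\tilde f_X/f_X)+\rho\ln(\tilde f_X/\omega_\rho)=d_\rho(X,\omega_\rho)\le\tau_\rho(\|X\|^2).
\end{equation}
Under $\tilde f_X$, each of the two logarithms is below $-x$ with probability at most $e^{-x}$. By (\ref{eq:tilt}) they also have exponential upper tails. Their variances are therefore bounded uniformly over $\|X\|^2\le T$.

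Summing (\ref{eq:tilt}) along a codeword shows that its average divergence of $\tilde f$ from $\omega_\rho$ is at most $g(\rho)/\rho$. Keep a fraction of the codewords, bounded below independently of $n$, for which this average lies in a common interval $[I_\rho,I_\rho+\delta]$ for each $\rho$. Here $I_\rho\ge0$ is a multiple of $\delta$. The average divergence of $\tilde f$ from $f$ is then at most $g(\rho)-\rho I_\rho$.

{\em Step 3: time sharing.} List the triples $(\rho,I,d)=(\rho,I_\rho,g(\rho)-\rho I_\rho)$ by increasing $\rho$, and append the final triple $(1,r_0,\ell-r_0)$. Each satisfies
\[
d\le e_*+\rho(r'-I),\qquad e_*=E_r(Br')/B+\ell-g(1).
\]
Take the first triple with $I\le r'$. If it heads the list, give it weight $1$. Otherwise mix it with its predecessor so that the mean of $I$ is $r'$. Adjacent values of $\rho$ differ by at most $\delta$. So in both cases the means satisfy $\bar I\le r'$ and $\bar d\le e_*+\delta r'$. The weights belong to a finite set that does not depend on $n$.

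Assign the $n$ positions independently to the chosen triples according to their weights. For each codeword, Chebyshev's inequality shows that the sizes of the classes, and the sums of energies and divergences over them, are within $n^{0.6}$ of their means with probability tending to $1$. Fix an assignment that works for half of the codewords, and let $M$ be the number of these.

{\em Step 4: the error probability.} Let part 2 consist of the $n_2$ positions assigned to the final triple, and part 1 of the others. If the final triple has positive weight, the $M$ codewords are $T$-admissible on part 2. Put $L=\lceil e^{n_2r_0}\rceil$ and $\varepsilon=e^{-n_2(\ell-r_0+\delta)}$. By the low-rate bound, for each output on part 1, fewer than $L$ messages have conditional error probability below $\varepsilon$. If part 2 is empty, the same holds with $L=2$ and $\varepsilon=1$.

On part 1 let $f_i,\tilde f_i,\omega$ be the product densities. Let $d^{(1)}$ and $I^{(1)}$ be the contributions to $\bar d$ and $\bar I$ of the triples other than the final one. By Chebyshev's inequality, the set
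\[
\mathcal A_i=\big\{\tilde f_i\le e^{n(d^{(1)}+\delta)}f_i,\ \ \tilde f_i\le e^{n(I^{(1)}+2\delta)}\omega\big\}
\]
has $\tilde f_i$-probability at least $3/4$. Let $\mathcal G_i$ be the set on which message $i$ has conditional error probability below $\varepsilon$. For large $n$,
\[
\sum_i\int_{\mathcal A_i\cap\mathcal G_i}\tilde f_i\le Le^{n(I^{(1)}+2\delta)}\le e^{n(r'+3\delta)}\le M/4 .
\]
So for some $i$ the set $\mathcal A_i\setminus\mathcal G_i$ has $\tilde f_i$-probability at least $1/2$. That message has error probability at least $\frac12e^{-n(d^{(1)}+\delta)}\varepsilon\ge e^{-n(\bar d+3\delta)}$. With Step 1 this gives $E(R)/B\le e_*+\delta r'+4\delta$. Let $\delta\to0$ and use the continuity of $E_r$. \done

\section{Proof of Lemma~\ref{lem:qpsk}}\label{app:qpsk}

The integral lies in $[0,1]$, so the claim is immediate if $a^2\ge D$. Assume $a^2<D$. Since $\|HX\|^2=a$ for every symbol, the integral equals $e^{-sa}\,\E(1+\Omega)^{1+\rho}$, where $Y$ is pure noise and
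\[
\Omega=\E_X\exp\big(2(1-s)\re\ip Y{HX}-(1-s)^2a\big)-1 .
\]
We have $\E\Omega=0$. For $k\ge1$, the Hermite component $\Omega_k$ of degree $k$ has $\|\Omega_k\|_2^2=\E\eta^k/k!$. Here $\eta=2(1-s)^2\re\ip{HX}{HX'}$ and $X'$ is an independent copy of $X$.

Write $\ip{HX}{HX'}=\sum_j\bar\theta_j\theta_j'z_j$, where the $z_j$ depend only on the signs $\epsilon,\epsilon'$. The entries of $F$ have modulus $D^{-1/2}$, so $|z_j|\le ma/D$ and $\E|z_j|^2=b_Q/D^2$. Given the signs, $\eta$ is a sum of $D$ independent symmetric terms of size $O(a/D)$. By Hoeffding's lemma it is sub-Gaussian with variance parameter $O(a^2/D)$. Also $\E\eta^2=2(1-s)^4b_Q/D$. Hence
\[
\E\Omega^2=\E e^\eta-1=(1-s)^4b_Q/D+O(a^4/D^2).
\]
Nelson's hypercontractive inequality \cite{nel} states that $\|\Omega\|_4^2\le\sum_k3^k\|\Omega_k\|_2^2$. The right side is $\E e^{3\eta}-1=O(a^2/D)$, so $\E|\Omega|^3=O(a^3/D^{3/2})$. Now use
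\[
(1+x)^{1+\rho}=1+(1+\rho)x+\tfrac12\rho(1+\rho)x^2+O(|x|^3)\qquad(x\ge-1),
\]
and note that $\frac12\rho(1+\rho)(1-s)^4=\kappa$. \done

\section{Proof of Lemma~\ref{lem:nondeg}}\label{app:nondeg}

Define $\nu$ and $\lambda_0$ from an arbitrary matrix $Q'$ in place of $Q_0$. The function $\E_\nu\min\{1,(2\lambda_0-a_V)_+\}$ is continuous on the compact set $|V|=1$, $|Q'|\le P$. If it vanished, then $a_V\ge2\lambda_0\ge\E_\nu a_V$ almost surely, and $a_V$ would be a positive constant. So it is at least $5c_0$ for some $c_0>0$, which gives the first claim.

On the event in the first claim, $\xi_Q\ge2c_0|Q|-C$. Hence $\Delta_{1/2}(Q)\ge c_0|Q|-C$. By (\ref{eq:Delta}), $\Delta_1(Q)\le C(1+|Q|)$. This proves the second claim when $|Q|$ exceeds a constant.

For the remaining $Q$, write $\xi=\xi_Q$, and let $\|\xi\|_2\le C$ be its norm in $L^2(P_H)$. With $\varphi(x)=e^x-1-x$ we have $e^{\Delta_\theta}-1=\theta\,\E_\nu\xi+\E_\nu\varphi(\theta\xi)$. Both $\nu$ and $e^\xi\nu$ are at most $CP_H$, and $\varphi(x)\le x^2\max\{1,e^x\}$. Therefore
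\[
\Delta_1\le\E_\nu\xi+C\|\xi\|_2^2 .
\]
In the other direction, $\nu\ge e^{-P\|G\|/2}P_H$ and $\varphi(x/2)\ge c\min\{x^2,1\}$. The affine functions of $G$ form a finite-dimensional subspace of $L^2(P_H)$ that contains $\xi$. On its unit sphere, $\eta\mapsto\E[e^{-P\|G\|/2}\min\{\eta^2,1\}]$ is continuous and positive, and hence bounded below. Since $\|\xi\|_2\le C$, scaling gives
\[
e^{\Delta_{1/2}}-1\ge\tfrac12\E_\nu\xi+c\|\xi\|_2^2 .
\]
Finally $\Delta_{1/2}\le\Delta_1/2\le C$, so the left side is at most $C\Delta_{1/2}$. As $\E_\nu\xi\ge0$, the two displays give the second claim. \done

\end{document}
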